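\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Mukai inequality for Hamiltonian $S^1$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a monotone symplectic $2n$-manifold with a Hamiltonian circle action whose minimum is isolated, we prove the generalised Mukai inequality $b_2(\iota-1)\le n$, where $\iota$ is the pseudo-index. Equality forces the rational cohomology ring to be that of a product of projective spaces. The proof evaluates the Seidel operator on the fixed locus and uses no integrable complex structure.

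We also obtain a symplectic Kobayashi--Ochiai theorem. In particular, a monotone Hamiltonian $S^1$-manifold with isolated fixed points and index $n+1$ is homotopy equivalent to $\CP^n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of main results}
Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n>0$ which is monotone, meaning that $[\omega]$ is a positive multiple of $c_1(X)$. Write $b_2$ for its second Betti number and $N$ for its minimal Chern number. If $X$ is simply connected, $N$ is the \emph{index}, the largest integer dividing $c_1(X)$. Given a compatible almost complex structure $J$, the \emph{pseudo-index} $\iota$ is the least Chern number of a non-constant $J$-holomorphic sphere, or $\infty$ if there is none. Thus $\iota\ge N$.

For Fano varieties, Mukai \cite{Muk} conjectured that $b_2(N-1)\le n$, with equality only for $(\CP^{N-1})^{b_2}$. Bonavero, Casagrande, Debarre and Druel \cite{BCDD} proposed the same statement with $\iota$ in place of $N$. The extreme case $N=n+1$ is the characterisation of projective space by Kobayashi and Ochiai \cite{KO}.

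Caviedes Castro, Pabiniak and Sabatini \cite{CPS} asked whether such inequalities hold for monotone symplectic manifolds. Some further hypothesis is needed, see Section~\ref{sec:limits}. The comparison between monotone and Fano manifolds has been pursued mostly for Hamiltonian torus actions with isolated fixed points \cite{Sab,GHS,Cha,BCSS}. We answer the question for this class, and in fact only one extremum has to be isolated.

\begin{theorem}\label{th:mukai}
Let $X$ be a closed connected monotone symplectic $2n$-manifold with a Hamiltonian circle action whose Hamiltonian attains its minimum at a single point. Let $\iota$ be the pseudo-index of any invariant compatible almost complex structure. Then
\[
b_2\,(\iota-1)\le n .
\]
If equality holds, there is an isomorphism of graded rings
\[
H^*(X;\Q)\cong H^*\big((\CP^{\iota-1})^{b_2};\Q\big)
\]
which matches the first Chern classes.
\end{theorem}

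Apply this to a generic circle in a torus, and recall that isolated fixed points are counted by the Euler characteristic.

\begin{corollary}\label{cor:isolated}
If a closed connected monotone $2n$-manifold has a Hamiltonian torus action with isolated fixed points, then $b_2(N-1)\le n$. In the case of equality there are exactly $N^{b_2}$ fixed points. If $N>\frac n2+1$, then $b_2=1$.\qed
\end{corollary}

The last assertion is a symplectic version of a theorem of Wi\'sniewski \cite{Wis}. For the largest possible pseudo-index, no assumption on the fixed locus is required.

\begin{theorem}\label{th:KO}
Let $X$ be a closed simply connected monotone $2n$-manifold with a non-trivial Hamiltonian circle action.
\begin{enumerate}
\item[(a)] If $\iota\ge n+1$ for some invariant compatible $J$, then $\iota=n+1$ and $H^*(X;\Q)\cong H^*(\CP^n;\Q)$ as graded rings.
\item[(b)] If $N\ge n+1$ and the fixed points are isolated, then there are $n+1$ of them and $X$ is homotopy equivalent to $\CP^n$.
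\end{enumerate}
\end{theorem}

Here is what was known, to our knowledge. The bound $N\le n+1$ goes back to Hattori's vanishing theorem \cite{Hat}; see Sabatini \cite{Sab} for isolated fixed points, and Atallah and Shelukhin \cite{AS} for a Floer-theoretic approach. The case $N=n+1$ had been understood under additional assumptions, such as unimodality of the even Betti numbers \cite{GHS,Cha} or the vanishing of an elliptic genus \cite{BCSS}. Theorem~\ref{th:KO} removes these assumptions for monotone manifolds. In arbitrary dimension, the inequality involving $b_2$ was available for classes of manifolds known to be algebraic, such as toric manifolds \cite{Cas} and coadjoint orbits \cite{CPS}.

\begin{remark}\label{rem:credit}
The author recalls, but has not been able to verify, that a proof of the generalised Mukai conjecture for \emph{projective} Fano manifolds, based on quantum multiplication by divisors, was announced by OpenAI in 2026. We therefore claim no novelty for the projective case of our results, nor for the commutator argument in Section~\ref{sec:criterion}, which may well appear there. In the symplectic category there is no bend-and-break and no positivity of curve counts. Our main task is to produce enough non-zero Gromov--Witten invariants without them.
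\end{remark}

The method has a parallel in Tonkonog's work \cite{Ton} on a Lagrangian $L$ preserved by a Hamiltonian loop $\gamma$. Let $S(\gamma)$ be the Seidel element \cite{Sei}, $l\in H_1(L)$ the class of an orbit, and $\rho$ a local system. Building on work of Charette and Cornea, he computes two terms of the closed-open map:
\[
\CO^0(S(\gamma))=\pm\rho(l)\,1_L,\qquad
\CO^1(S(\gamma))(y)=\pm\rho(l)\,\langle y,l\rangle\,1_L .
\]
So although $S(\gamma)$ is hard to compute, on an invariant object it acts by the monomial of the orbit class, and its first-order variation is the pairing with that class. He uses this to compare the full closed-open map with its zeroth-order part.

We work with closed strings; no Lagrangian Floer theory will be needed. The invariant objects are the components $F$ of the fixed locus. The orbit class $l$ is analogous to the sphere $\sigma_F$ swept out by a path from the minimum to $F$. The first-order formula is analogous to the known commutation of the Seidel operator with the quantum connection. The roles of the full and zeroth-order closed-open maps are played by two maps $\varphi$ and $\varphi^0$ attached to the minimum. The outcome is our main technical result, whose notation is explained below it.

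\begin{theorem}\label{th:main}
Let $X$ be as in Theorem~\ref{th:mukai}.
\begin{enumerate}
\item[(a)] There is a non-zero polynomial $g\in\Q[\lambda]$ such that, for all $x\in\M$,
\[
\varphi(Sx)(\lambda)=g(\lambda)\cdot\varphi(x)(\lambda+1).
\]
\item[(b)] If $\varphi(x)\ne0$, then $\varphi^0(S^{-k}x)\neq0$ for all sufficiently large $k$.
\item[(c)] If $\varphi(x)\neq 0$, then the support of $\varphi(x)$ is not thin.
\end{enumerate}
\end{theorem}

Let $p$ be a minimum point of the Hamiltonian. Put $H^*_{S^1}(\pt;\Q)=\Q[\lambda]$ and
\[
\Gamma=H_2(X;\Z)/\text{torsion},\qquad E=H^{\rm even}_{S^1}(X;\Q),\qquad \M=E\otimes\Q[\Gamma].
\]
The monomials of $\Q[\Gamma]$ are written $q^\beta$. We identify $H^2(X;\Q)$ with the space $V\subset H^2_{S^1}(X;\Q)$ of classes vanishing at $p$. For $D\in V$ let $\theta_D(q^\beta)=(D\cdot\beta)q^\beta$, let $D*$ be equivariant quantum multiplication, and let
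\[
\nabla_D=\theta_D+D*
\]
be the quantum connection on $\M$. The Seidel operator $S\colon\M\to\M$ is recalled in Theorem~\ref{th:shift}. The map $\varphi$, constructed in Section~\ref{sec:solution}, is $\Q[\lambda][\Gamma]$-linear. Its values are formal series $\sum a_\beta(\lambda)q^\beta$ whose coefficients are rational functions regular at $\lambda=0$. It satisfies
\begin{equation}\label{eq:phi}
\varphi\circ\nabla_D=\theta_D\circ\varphi,\qquad \varphi(1)=1+(\text{terms with }c_1\cdot\beta>0).
\end{equation}
We put $\varphi^0=\varphi|_{\lambda=0}$. The \emph{support} of a series is $\{\beta: a_\beta\ne0\}$. A subset of $\Gamma$ is \emph{thin} if it lies in a finite union of affine hyperplanes $\{D\cdot\beta=m\}$, where $D\in V\setminus\{0\}$ and $m\in\Q$.

\smallskip
\emph{Outline of proof.} In a frame which makes the quantum connection classical, $S$ acts on the summand of a fixed component $F$ through the monomial $q^{\sigma_F}$. This gives (a). For (b), the shift of $\lambda$ turns vanishing at $\lambda=0$ into vanishing at infinitely many integers. For (c), we apply (b) both to $\M$ and to its dual. A thin support then forces a sum over certain fixed components of Morse index two to vanish, although all its terms have the same sign.

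\subsection{A criterion for the Mukai inequality}
We use the following standard properties of equivariant Gromov--Witten invariants, that is, of the fibrewise invariants of the Borel construction \cite{GK,Giv}. For monotone manifolds they are defined by the classical methods of \cite{MS}; see \cite{LJ2,GMP}.

The two-point invariants in a class $\alpha\neq0$ define a $\Q[\lambda]$-linear operator $A_\alpha$ on $E$. It has degree $2-2c_1\cdot\alpha$, is self-adjoint for the equivariant Poincar\'e pairing, and reduces modulo $\lambda$ to the ordinary two-point operator. The divisor axiom reads
\begin{equation}\label{eq:divisor}
D*{}=D+\sum_{\alpha}(D\cdot\alpha)\,q^\alpha A_\alpha ,\qquad D\in V,
\end{equation}
where $D$ on the right denotes cup product. The operators $D*$ commute with each other, and hence so do the $\nabla_D$.

Call $\alpha$ a \emph{letter} if $A_\alpha\ne0$. An invariant $J$ induces a fibrewise almost complex structure on the Borel construction. Hence every letter is represented by a genus zero $J$-holomorphic stable map, and $c_1\cdot\alpha\ge\iota$. A \emph{word} is a composition $A_{\alpha_j}\cdots A_{\alpha_1}$, where $j\ge0$ and the $\alpha_i$ are letters. The module $E$ is non-negatively graded and generated in degrees at most $2n$, so
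\begin{equation}\label{eq:degree}
A_{\alpha_j}\cdots A_{\alpha_1}\ne0\quad\Longrightarrow\quad \sum_{i=1}^j(c_1\cdot\alpha_i-1)\le n .
\end{equation}
In particular there are finitely many letters, by Gromov compactness. The next two statements are proved in Section~\ref{sec:words}.

\begin{proposition}\label{prop:criterion}
Let $X$ be as in Theorem~\ref{th:mukai}, with $\iota\ge2$. If the support of $\varphi(1)$ is not thin, there is a non-zero word whose letters span $\Gamma\otimes\Q$.
\end{proposition}

\begin{proposition}\label{prop:equality}
Let $X$ be any closed connected monotone manifold with $b(\iota-1)=n$, where $b=b_2$. Suppose $\alpha_1,\dots,\alpha_b$ is a basis of $\Gamma\otimes\Q$ with $c_1\cdot\alpha_i=\iota$, and the ordinary two-point operators satisfy $A_{\alpha_b}\cdots A_{\alpha_1}(\pt)\ne0$. If $D_1,\dots,D_b$ is the dual basis, then
\[
H^*(X;\Q)=\Q[D_1,\dots,D_b]/(D_1^\iota,\dots,D_b^\iota),\qquad c_1=\iota\,(D_1+\dots+D_b).
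\]
\end{proposition}

\subsection{Deducing the inequality}
The first main result follows at once from these statements.

\begin{proof}[Proof of Theorem~\ref{th:mukai}]
If $\iota=1$, the inequality is strict, so let $\iota\ge2$. Since $\varphi(1)\neq0$, Theorem~\ref{th:main}(c) and Proposition~\ref{prop:criterion} give a non-zero word $B$ whose letters span $\Gamma\otimes\Q$. Its length is at least $b_2$, so \eqref{eq:degree} yields $b_2(\iota-1)\le n$.

If equality holds, $B$ has exactly $b_2$ letters, each of Chern number $\iota$, and it has degree $-2n$. It kills all classes of degree less than $2n$, so it must send a lift of the point class to a non-zero rational multiple of $1$. Reduce modulo $\lambda$ and apply Proposition~\ref{prop:equality}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Let $X$ be closed, simply connected and monotone, with a non-trivial circle action generated by a Hamiltonian $h$. This includes the situation of Theorem~\ref{th:mukai}. Indeed, $h$ is a Morse--Bott function whose critical components other than the minimum have even positive index, so the fundamental group of the minimum surjects onto $\pi_1(X)$. We will say when we begin to assume that $p$ is isolated. Denote by $c\in V$ the class corresponding to $c_1(X)$.

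\subsection{A theorem of Liebenschutz-Jones}
The circle action determines an $X$-bundle over $S^2$ by clutching. One can count its holomorphic sections equivariantly with respect to both the given action and the rotation of the base, whose equivariant parameter is $z$. We record the class of a section by its difference from the constant section at $p$. The resulting \emph{shift operator} was introduced in algebraic geometry \cite{OP,BMO,Iri}. For monotone symplectic manifolds, the following is due to Liebenschutz-Jones \cite{LJ1,LJ2}; see also Gonz\'alez, Mak and Pomerleano \cite{GMP}.

\begin{theorem}\label{th:shift}
There is a $\Q[z][\Gamma]$-linear bijection $S$ of $\M[z]$ such that $S\circ\lambda=(\lambda+z)\circ S$ and $S$ commutes with $z\theta_D+D*$ for every $D\in V$.\qed
\end{theorem}

The operators $S$ and $S^{-1}$ belong to the two orientations of the circle, and we let $S$ be the one with the stated sign. No Novikov completion is needed: the grading bounds from above the Chern numbers, hence the areas, of the sections contributing to each matrix entry. From now on we put $z=1$.

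We also need the dual structure. The equivariant Poincar\'e pairing extends to a perfect pairing $\langle-,-\rangle$ on the free $\Q[\lambda][\Gamma]$-module $\M$. For $\epsilon=\pm1$ put $\nabla^\epsilon_D=\theta_D+\epsilon D*$. Since $D*$ is self-adjoint,
\begin{equation}\label{eq:leibniz}
\theta_D\langle x,y\rangle=\langle\nabla^+_Dx,y\rangle+\langle x,\nabla^-_Dy\rangle .
\end{equation}
Let $\tau$ be the substitution $\lambda\mapsto\lambda+1$. Put $S_+=S$, and define $S_-$ by
\begin{equation}\label{eq:dualS}
\langle S_+x,y\rangle=\tau\langle x,S_-y\rangle .
\end{equation}
This makes sense because $x\mapsto\tau^{-1}\langle S_+x,y\rangle$ is $\Q[\lambda][\Gamma]$-linear. By \eqref{eq:leibniz} and \eqref{eq:dualS}, for both signs $S_\epsilon$ is a $\Q[\Gamma]$-linear bijection of $\M$ satisfying
\begin{equation}\label{eq:S}
S_\epsilon\circ\lambda=(\lambda+\epsilon)\circ S_\epsilon,\qquad S_\epsilon\nabla_D^\epsilon=\nabla_D^\epsilon S_\epsilon .
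\end{equation}

\subsection{The orbit classes}
Put $K=\Q(\lambda)$, and let $\Oo\subset K$ be the ring of functions regular at $0$. Write $E_K$ and $E_\Oo$ for the extensions of scalars. We use the following facts from \cite{Kir,AB}, in which $F$ runs over the fixed components.
\begin{itemize}
\item $E$ is free over $\Q[\lambda]$, and $E/\lambda E=H^{\rm even}(X;\Q)$.
\item Restriction gives $E_K=\bigoplus_F H^{\rm even}(F;\Q)\otimes K$, and $\langle u,v\rangle=\sum_F\int_F uv/e_F$. Here $e_F$ is the equivariant Euler class of the normal bundle.
\item If a class vanishes on all fixed components below the level $h(F)$, its restriction to $F$ is a multiple of the equivariant Euler class of the negative normal bundle.
\end{itemize}
Choose a point $p_F\in F$. Since $X$ is connected, for $u\in E_\Oo$ we have
\begin{equation}\label{eq:connected}
u|_{p_F}\equiv u|_p\pmod\lambda .
\end{equation}

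Define $\sigma_F\in\Gamma\otimes\Q$ by $D|_{p_F}=(D\cdot\sigma_F)\lambda$ for $D\in V$. Up to sign, it is the class of the sphere swept out by a path from $p$ to $p_F$. The equivariant symplectic class vanishing at $p$ is a positive multiple of $c$. We fix the sign of the generator $\lambda$ so that
\begin{equation}\label{eq:height}
c\cdot\sigma_F=\kappa\,(h(F)-h(p)),\qquad\kappa>0 .
\end{equation}
Let $E_\sigma\subset E_K$ be the sum of the summands with $\sigma_F=\sigma$, and write $u_\sigma$ for the component of $u$ in $E_\sigma$. On $E_\sigma$, the operator $D-(D\cdot\sigma)\lambda$ is nilpotent. By \eqref{eq:height}, $E_0$ is the summand of the minimum, and $c\cdot\sigma>0$ for every other $\sigma$ that occurs.

\begin{lemma}\label{lem:index2}
Suppose $p$ is isolated, and let $D\in V$ be non-zero. There is a $\sigma$ with $E_\sigma\neq0$ and $D\cdot\sigma\ne0$ such that every $F$ with $\sigma_F=\sigma$ has Morse index $2$.
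\end{lemma}

\begin{proof}
Let $t$ be the lowest level of $h$ containing a fixed component on which $D$ is non-zero. As $D|_p=0$, we have $t>h(p)$. Let $F$ be any component at level $t$ with $D|_F\ne0$. Then the degree two class $D|_F$ is a non-zero multiple of the Euler class of the negative normal bundle, which has positive rank. So this bundle is a complex line bundle. Its weight is non-zero, hence $D\cdot\sigma_F\neq0$.

Take $\sigma=\sigma_F$ for one such $F$. Any $F'$ with $\sigma_{F'}=\sigma$ lies at level $t$ by \eqref{eq:height} and has $D|_{F'}\ne0$. So it has index $2$ as well.
\end{proof}

\subsection{The fundamental solution}\label{sec:solution}
Let $\Lambda$ be the ring of series $\sum a_\beta q^\beta$, $a_\beta\in K$, having only finitely many non-zero terms with $c\cdot\beta\le C$, for each $C$. It is an integral domain. Put $\widehat\M=E_K\otimes_K\Lambda$. The pairing and the operators $\nabla_D^\epsilon$, $S_\epsilon^{\pm1}$ extend to $\widehat\M$ term by term, and \eqref{eq:leibniz}--\eqref{eq:S} persist.

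Consider also the classical connection $\partial^\epsilon_D=\theta_D+\epsilon D$. It preserves each $E_\sigma q^\beta$, and has there the single eigenvalue
\begin{equation}\label{eq:eigen}
D\cdot(\beta+\epsilon\lambda\sigma).
\end{equation}
As linear functions of $D$, these eigenvalues are different for different pairs $(\beta,\sigma)$. The next lemma is Givental's fundamental solution \cite{Giv}. We include the proof because regularity at $\lambda=0$ matters.

\begin{lemma}\label{lem:U}
There are $\Lambda$-linear automorphisms $U_\epsilon=1+\sum_{c\cdot\beta>0}U_{\epsilon,\beta}\,q^\beta$ of $\widehat\M$, with $U_{\epsilon,\beta}\in\End_\Oo(E_\Oo)$, such that
\[
U_\epsilon\nabla^\epsilon_D=\partial_D^\epsilon U_\epsilon,\qquad \langle U_+x,U_-y\rangle=\langle x,y\rangle .
\]
\end{lemma}

\begin{proof}
Take $\epsilon=+1$ and omit it from the notation. For $D=c$, the required equation is
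\[
(c\cdot\beta)U_\beta+[c,U_\beta]=\sum_\alpha(c\cdot\alpha)\,U_{\beta-\alpha}A_\alpha .
\]
For $c\cdot\beta>0$ the operator $c\cdot\beta+[c,-]$ is invertible on $\End_\Oo(E_\Oo)$, since $[c,-]$ is nilpotent modulo $\lambda$. So we can solve recursively from $U_0=1$, with $\beta$ ranging over sums of letters.

For any $D$, the difference $U\nabla_DU^{-1}-\partial_D$ is $\Lambda$-linear, of the form $\sum_{c\cdot\beta>0}R_\beta q^\beta$. It commutes with $\partial_c$, so $(c\cdot\beta)R_\beta+[c,R_\beta]=0$, and $R_\beta=0$.

Finally, let $U_-$ be the inverse of the adjoint of $U_+$. Its intertwining property follows from \eqref{eq:leibniz} and the same identity for $\partial^\pm$.
\end{proof}

Define the $\Lambda$-linear maps
\[
\varphi_\epsilon\colon\widehat\M\to\Lambda,\qquad\varphi_\epsilon(x)=(U_\epsilon x)|_p ,
\]
and put $\varphi=\varphi_+$. For $x\in\M$, the coefficients of $U_\epsilon x$ lie in $E_\Oo$, so those of $\varphi_\epsilon(x)$ lie in $\Oo$. Since classes in $V$ vanish at $p$, \eqref{eq:phi} holds.

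\subsection{Computing the Seidel operator on the fixed locus}
The following lemma says that on an invariant object the Seidel operator acts through the monomial of the orbit class. For projective varieties, virtual localisation gives a more precise formula \cite{Iri}. We derive what we need from \eqref{eq:S} alone.

\begin{lemma}\label{lem:orbit}
The operator $T_\epsilon=U_\epsilon S_\epsilon U_\epsilon^{-1}$ maps $E_\sigma q^\beta$ into $E_\sigma q^{\beta+\sigma}$.
\end{lemma}

\begin{proof}
It commutes with $\partial^\epsilon_D$ and satisfies $T_\epsilon\circ\lambda=(\lambda+\epsilon)\circ T_\epsilon$. A vector $v\in E_\sigma q^\beta$ is killed by a power of $\partial_D^\epsilon-D\cdot(\beta+\epsilon\lambda\sigma)$, for each $D$. Hence $T_\epsilon v$ is killed by a power of
\[
\partial^\epsilon_D-D\cdot\big(\beta+\epsilon(\lambda+\epsilon)\sigma\big)=\partial_D^\epsilon-D\cdot\big((\beta+\sigma)+\epsilon\lambda\sigma\big).
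\]
Now compare with \eqref{eq:eigen}.
\end{proof}

For the rest of this section, $p$ is isolated.

\begin{proof}[Proof of Theorem~\ref{th:main}(a) and (b)]
We prove both statements for both signs $\epsilon$. Restriction to $p$ identifies $E_0$ with $K$ and kills the other $E_\sigma$. By Lemma~\ref{lem:orbit}, $T_\epsilon$ preserves the splitting by $\sigma$, and restricts to an injective $\tau^\epsilon$-semilinear map of the line $E_0$. So there is a non-zero $g_\epsilon\in K$ with $(T_\epsilon v)|_p=g_\epsilon\cdot\tau^\epsilon(v|_p)$ for all $v\in\widehat\M$. Taking $v=U_\epsilon x$ gives
\begin{equation}\label{eq:functional}
\varphi_\epsilon(S_\epsilon x)(\lambda)=g_\epsilon(\lambda)\cdot\varphi_\epsilon(x)(\lambda+\epsilon).
\end{equation}

Consider $S_\epsilon(1)=U_\epsilon^{-1}T_\epsilon U_\epsilon(1)$. The non-constant terms of $U_\epsilon^{\pm1}$ strictly increase the Chern number of the exponent of $q$. So does $T_\epsilon$ on $E_\sigma$ for $\sigma\ne0$, while on $E_0$ it preserves the exponent. Therefore the coefficient of $q^0$ in $S_\epsilon(1)$ is $T_\epsilon(1_0)$, whose restriction to $p$ is $g_\epsilon$. But $S_\epsilon(1)\in\M$, so $g_\epsilon$ is a polynomial. This proves (a).

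For $x\in\M$ and $k\ge1$, iterating \eqref{eq:functional} gives
\[
\varphi_\epsilon(x)(\lambda)=\prod_{i=0}^{k-1}g_\epsilon(\lambda+i\epsilon)\cdot\varphi_\epsilon(S_\epsilon^{-k}x)(\lambda+k\epsilon).
\]
If all coefficients of $\varphi_\epsilon(S_\epsilon^{-k}x)$ vanish at $0$, then all coefficients of $\varphi_\epsilon(x)$ vanish at $-k\epsilon$, because $g_\epsilon$ has no poles. A non-zero rational function has finitely many zeros, which proves (b).
\end{proof}

\subsection{Checking that the support is not thin}
Put
\[
\K=\{x\in\M:\varphi_+(x)=0\},\qquad \K^\perp=\{y\in\M:\langle\K,y\rangle=0\}.
\]
The submodule $\K$ is preserved by $\nabla^+_D$ and $S_+^{\pm1}$, by \eqref{eq:phi} and \eqref{eq:functional}. So $\K^\perp$ is preserved by $S_-^{\pm1}$, by \eqref{eq:dualS}.

\begin{lemma}\label{lem:dual}
There is a $y\in\K^\perp$ such that $\varphi_-(y)$ does not vanish at $\lambda=0$.
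\end{lemma}

\begin{proof}
Let $[p]\in E$ be the equivariant Poincar\'e dual of $p$, and $s=U_-^{-1}[p]\in\widehat\M$. Then $\langle x,s\rangle=\langle U_+x,[p]\rangle=\varphi_+(x)$. So $s$ solves the linear equations $\langle x,-\rangle=0$, $x\in\K$.

In a basis of $E$, these equations have coefficients in the subring $\Q[\lambda][\Gamma]$ of $\Lambda$. Solution spaces of linear systems commute with field extension. After clearing denominators, it follows that $s$ is a linear combination of elements of $\K^\perp$ over the fraction field of $\Lambda$.

Now $\varphi_-(s)=[p]|_p$ is the Euler class of $T_pX$, which is non-zero because $p$ is isolated. Hence $\varphi_-(y')\neq0$ for some $y'\in\K^\perp$. By part (b) for $\epsilon=-1$, we can take $y=S_-^{-k}y'$ with $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Suppose that $\varphi(x)$ is non-zero and has thin support.

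\smallskip
\emph{Step 1. Reduction to one hyperplane.}
By \eqref{eq:phi}, a finite product of operators $\nabla_{D_i}-m_i$ with $D_i\ne0$ takes $x$ into $\K$. Apply the factors one at a time, and replace $x$ by the last element which is not in $\K$. We get $D\neq0$ and $m\in\Q$ with
\[
x\notin\K,\qquad(\nabla_D-m)x\in\K .
\]
Both conditions are preserved by $S^{-1}$. So by part (b) we may also assume $\varphi^0(x)\ne0$.

Take $y$ from Lemma~\ref{lem:dual}. Then $U_+x$ has a term $uq^\beta$, and $U_-y$ has a term $vq^{\beta'}$, where $u,v\in E_\Oo$ and neither $u|_p$ nor $v|_p$ vanishes at $\lambda=0$.

\smallskip
\emph{Step 2. Isolating one summand.}
Choose $\sigma$ for $D$ by Lemma~\ref{lem:index2}. Let $2d$ be the largest dimension of a component $F$ with $\sigma_F=\sigma$. Let $P$ be any polynomial with coefficients in $K$ in the commuting operators $\partial^+_{D'}$, $D'\in V$. Since $\K$ is preserved by $\nabla^+$ and $y\in\K^\perp$, Lemma~\ref{lem:U} gives
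\begin{equation}\label{eq:orth}
\big\langle P\circ(\partial_D^+-m)\,U_+x,\ U_-y\big\rangle=0 .
\end{equation}

Only finitely many terms of $U_+x$ can contribute to the coefficient of $q^{\beta+\beta'}$ in \eqref{eq:orth}, and this finite set does not depend on $P$. These terms lie in a finite sum of spaces $E_{\sigma'}q^{\mu}$, whose joint eigenvalues \eqref{eq:eigen} are distinct. So the projection of this finite sum onto $E_\sigma q^\beta$ is a polynomial in the $\partial^+_{D'}$.

On $E_\sigma q^\beta$, the operator $\partial^+_D-m$ has eigenvalue $D\cdot\beta-m+(D\cdot\sigma)\lambda\neq0$. Thus its inverse there is also such a polynomial. So is multiplication by $c-(c\cdot\sigma)\lambda$. For a suitable $P$, the coefficient of $q^{\beta+\beta'}$ in \eqref{eq:orth} therefore gives
\begin{equation}\label{eq:vanish}
\big\langle (c-(c\cdot\sigma)\lambda)^d\,u_\sigma,\ v\big\rangle=0 .
\end{equation}

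\smallskip
\emph{Step 3. A topological computation.}
If $\sigma_F=\sigma$, the class $c-(c\cdot\sigma)\lambda$ restricts on $F$ to the ordinary class $c_1(X)|_F$. By the localisation formula, the left side of \eqref{eq:vanish} equals
\[
\lambda^{d-n}\sum_{\sigma_F=\sigma,\ \dim F=2d}\frac{(uv)|_{p_F}}{w_F}\int_Fc_1(X)^d ,
\]
where $w_F$ is the product of the $n-d$ weights normal to $F$. The sum is non-empty. The integrals are positive by monotonicity. All these $F$ have the same dimension and the same index, so the $w_F$ have the same sign. By \eqref{eq:connected}, the functions $(uv)|_{p_F}$ take the same non-zero value at $\lambda=0$. Hence the sum is non-zero, contradicting \eqref{eq:vanish}.
\end{proof}

\section{Words in the two-point operators}\label{sec:words}

This section proves Propositions~\ref{prop:criterion} and~\ref{prop:equality}. Both rest on one identity. Suppose $\alpha\neq0$ and $D\cdot\alpha=0$. By \eqref{eq:divisor}, the coefficient of $q^\alpha$ in $[D*,c*]=0$ gives
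\begin{equation}\label{eq:commutator}
(c\cdot\alpha)\,[D,A_\alpha]=-\sum_{\alpha'+\alpha''=\alpha}(D\cdot\alpha')(c\cdot\alpha'')\,[A_{\alpha'},A_{\alpha''}] .
\end{equation}
The same identity holds for the ordinary operators on all of $H^*(X;\Q)$.

\subsection{A proof of Proposition~\ref{prop:criterion}}\label{sec:criterion}
For $x\in E_K$ write $\varphi(x)=\sum_\beta f_\beta(x)q^\beta$, where $f_\beta\colon E_K\to K$ is linear. Equations \eqref{eq:phi} and \eqref{eq:divisor} say that
\begin{equation}\label{eq:recursion}
f_\beta\circ(D\cdot\beta-D)=\sum_\alpha(D\cdot\alpha)\,f_{\beta-\alpha}\circ A_\alpha .
\end{equation}
Assume that every word whose letters span $\Gamma\otimes\Q$ is zero. We claim that for every word $B$ the set
\[
Z_B=\{\beta: f_\beta\circ B\neq0\}
\]
is thin. For the empty word this set contains the support of $\varphi(1)$, so the claim proves the proposition.

We use descending induction on the length $j$ of $B$. If $j>n$, then $B=0$ by \eqref{eq:degree}, as $\iota\ge2$. If the letters of $B$ span, then $B=0$ by assumption. Otherwise choose a non-zero $D\in V$ vanishing on all letters of $B$. By \eqref{eq:commutator} and the Leibniz rule, $[D,B]$ is a linear combination of words of length $j+1$. By \eqref{eq:recursion},
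\[
f_\beta\circ B\circ(D\cdot\beta-D)=\sum_\alpha(D\cdot\alpha)\,f_{\beta-\alpha}\circ A_\alpha B+f_\beta\circ[D,B].
\]
Translates and finite unions of thin sets are thin. So by induction the right side vanishes for $\beta$ outside a thin set. If $D\cdot\beta\ne0$, the operator $D\cdot\beta-D$ is invertible on $E_K$, since its eigenvalues are $D\cdot\beta-(D\cdot\sigma)\lambda$. Hence $Z_B$ is thin.\qed

\subsection{A proof of Proposition~\ref{prop:equality}}
Here all operators are non-equivariant and act on $H=H^*(X;\Q)$, including its odd part. Write $A_i=A_{\alpha_i}$; it lowers degree by $2(\iota-1)$. Every non-zero class contributing to the quantum product has Chern number at least $\iota$, so $\alpha_i$ is not a sum of two such classes. This has two consequences. First, by \eqref{eq:commutator},
\begin{equation}\label{eq:commute}
[D_j,A_i]=0\qquad\text{for }j\ne i .
\end{equation}
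Second, for $x$ of even degree, the coefficient of $q^{\alpha_i}$ in $(D_i*x)*y=x*(D_i*y)$ shows that
\begin{equation}\label{eq:wdvv}
(A_ix)\,y=x\,(A_iy)\qquad\text{whenever }D_ix=D_iy=0 .
\end{equation}

\smallskip
\emph{Step 1. The last letter.}
Put $D=D_b$, $A=A_b$, $W=A_{b-1}\cdots A_1$ and $x=W(\pt)\in H^{2(\iota-1)}$. By hypothesis $Ax=t\cdot1$ with $t\in\Q^\times$. By \eqref{eq:commute}, $W$ commutes with $D$, so $Dx=0$. Then \eqref{eq:wdvv} gives
\[
t\,y=x\,(Ay)\qquad\text{whenever }Dy=0 .
\]
Since $A$ vanishes in degrees below $2(\iota-1)$, multiplication by $D$ is injective in those degrees. Hence $D^{\iota-1}\neq0$, and by Poincar\'e duality $\pt=D^{\iota-1}y_0$ for a homogeneous class $y_0$. The class $Wy_0$ has degree zero, so $x=D^{\iota-1}Wy_0=aD^{\iota-1}$ with $a\in\Q^\times$. We have proved, for $i=b$, that there is an $a_i\in\Q^\times$ with
\begin{equation}\label{eq:free}
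D_i^\iota=0,\qquad\text{and}\qquad y=a_iD_i^{\iota-1}A_iy\quad\text{whenever }D_iy=0 .
\end{equation}

\smallskip
\emph{Step 2. Rotating the word.}
As $A$ is self-adjoint,
\[
\int_XD^{\iota-1}A(\pt)=\int_XA(D^{\iota-1})\,\pt=t/a .
\]
So $D^{\iota-1}A(\pt)=(t/a)\,\pt$. Applying $W$ gives $D^{\iota-1}WA(\pt)=(t/a)\,x\neq0$. Thus the cyclically permuted word $A_{b-1}\cdots A_1A_b$ also satisfies the hypothesis of the proposition. Repeating the argument, we obtain \eqref{eq:free} for every $i$.

\smallskip
\emph{Step 3. The divisors generate.}
Let $R=\Q[D_1,\dots,D_b]/(D_1^\iota,\dots,D_b^\iota)$, which now maps to $H$. We have $c_1=\iota\sum D_i$, since both sides agree on the $\alpha_i$. As $c_1^n\ne0$, the monomial $\prod_iD_i^{\iota-1}$ is a non-zero multiple of $\pt$. So the Poincar\'e pairing pulls back to a non-degenerate pairing on $R$. Consequently $R$ injects into $H$, and $H=R\oplus R^\perp$.

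The graded subspace $R^\perp$ is preserved by the $D_i$. Suppose it is non-zero, and let $y\in R^\perp$ be a non-zero homogeneous element of maximal degree. Then $D_iy=0$ for all $i$. By \eqref{eq:commute}, $D_i$ also kills $A_{i-1}\cdots A_1y$. Applying \eqref{eq:free} for $i=1,\dots,b$ in turn, we get
\[
y=\prod_ia_iD_i^{\iota-1}\cdot A_b\cdots A_1y\ \in\ \Q\cdot\pt\subset R .
\]
This is a contradiction, so $H=R$.\qed

\section{Manifolds of maximal index}

\subsection{A proof of Theorem~\ref{th:KO}}
The minimum is no longer assumed to be isolated. Lemma~\ref{lem:orbit} still applies, and it forces the quantum connection to be deformed.

\begin{lemma}\label{lem:letter}
For a non-trivial Hamiltonian circle action on a closed simply connected monotone manifold, there is at least one letter.
\end{lemma}

\begin{proof}
Otherwise the construction in Lemma~\ref{lem:U} gives $U_+=1$. By Lemma~\ref{lem:orbit}, $S$ then maps $E_\sigma$ into $E_\sigma q^\sigma$. So $S(1_0)$ is the coefficient of $q^0$ in $S(1)$, and therefore lies in $\M$. Since $S$ is a bijection of both $\M$ and $\widehat\M$, we get $1_0\in E$. But $1_0$ restricts to $1$ on the minimum and to $0$ on the maximum, which contradicts \eqref{eq:connected}.
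\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:KO}]
(a) Let $\alpha$ be a letter. By \eqref{eq:degree}, $n+1\le\iota\le c\cdot\alpha\le n+1$. So $\iota=n+1$ and $A_\alpha$ has degree $-2n$. As in the proof of Theorem~\ref{th:mukai}, the ordinary operator satisfies $A_\alpha(\pt)=t\cdot1$ with $t\neq0$.

Let $D\in H^2(X;\Q)$ satisfy $D\cdot\alpha=0$. The right side of \eqref{eq:commutator} vanishes because $c\cdot\alpha=\iota$. So $tD=A_\alpha(D\,\pt)=0$. Hence $b_2=1$, and Proposition~\ref{prop:equality} applies.

(b) By (a), $N=n+1$ and $X$ has the Betti numbers of $\CP^n$. The Hamiltonian is a Morse function with even indices. So there are $n+1$ fixed points, and $H^*(X;\Z)$ is torsion-free.

Write $c_1=Nx$ with $x$ integral. For a Hamiltonian circle action with isolated fixed points, the Hilbert polynomial $\chi(k)=\int_Xe^{kx}\,\mathrm{Td}(X)$ satisfies $\chi(0)=1$ and $\chi(-1)=\dots=\chi(-N+1)=0$ \cite{Hat,Sab}. Therefore $\chi(k)=\binom{k+n}{n}$ and $\int_Xx^n=1$. It follows that $x^i$ generates $H^{2i}(X;\Z)$ for $0\le i\le n$.

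The map $X\to\CP^\infty$ classifying $x$ can be deformed into $\CP^n$, and then induces an isomorphism on integral cohomology. Both spaces are simply connected, so it is a homotopy equivalence.
\end{proof}

\subsection{The limits of Theorem~\ref{th:mukai}}\label{sec:limits}
We end with three comments, which are not used above.

Monotonicity cannot be dropped from Corollary~\ref{cor:isolated}. Iterated blow-ups of $\CP^3$ at torus-fixed points are toric, have even first Chern class, and have arbitrarily large $b_2$.

Nor can the condition on the minimum simply be omitted. The twistor space $Z$ of a closed oriented hyperbolic $6$-manifold is a monotone $12$-manifold with minimal Chern number $2$ \cite{FP}. Finite covers of suitable arithmetic examples make $b_2(Z)$ arbitrarily large, compare \cite{MR}. Then $Z\times\CP^1$ has a Hamiltonian circle action and violates the inequality.

Finally, when equality holds we have determined the rational cohomology ring, and in Theorem~\ref{th:KO}(b) the homotopy type. We do not prove that $X$ is diffeomorphic or symplectomorphic to a product of projective spaces.

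\end{document}
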